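\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}^2_\square}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Th}{Thick}

\title{A Short Proof of the Quadric Flat Torus Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quadric complex, hereditary modular graph, flat torus theorem}
\subjclass[2020]{20F65, 20F67}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoda and Munro that a non-cyclic free abelian group acting metrically properly on a quadric complex has rank two and stabilizes a flat. The proof needs no minimal disk diagrams, no dual curves and no realization of surface subgroups by combinatorial maps.
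\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In nonpositive curvature, commuting isometries tend to produce Euclidean subspaces. The model for this principle is the Flat Torus Theorem for $\CAT(0)$ spaces \cite[Theorem~II.7.1]{BH}, and Elsner found a counterpart for systolic complexes \cite{Elsner}.

Quadric complexes, introduced by Hoda \cite{Hoda}, are the square analog of systolic complexes. Their $1$-skeleta are the hereditary modular graphs of Bandelt \cite{Bandelt}. Hoda and Munro proved a flat torus theorem in this setting \cite{HM}, which Duda has since applied to C(4)-T(4) small cancellation complexes \cite{Duda}. As far as we know, theirs is the only proof in the literature. This article gives a shorter one.

\begin{mainthm}[Hoda--Munro]\label{thm:A}
If a non-cyclic free abelian group $G$ acts metrically properly on a quadric complex $X$, then $G\cong\Z^2$ and $G$ stabilizes a flat in $X$.
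\end{mainthm}

Here a \emph{flat} is a copy of the square tiling $\E$ of the plane that is isometrically embedded for the graph metrics. The action is \emph{metrically proper} if, for each ball $B$, only finitely many $g\in G$ satisfy $gB\cap B\ne\emptyset$. We do not assume that $X$ is locally finite or that $G$ is finitely generated.

We keep the plan of \cite{Elsner} and \cite{HM}: obtain a flat for a finite-index subgroup of $\Z^2$ from a minimal torus, then pass to $G$ by describing the flats parallel to it. The three long parts of the proof in \cite{HM} are replaced as follows.
\begin{enumerate}
\item To show that a grid in $X$ is isometrically embedded, Hoda and Munro pass through local minimality, local isometry and shortcut ladders. We use one induction on distance, run over all grids at once (Theorem~\ref{thm:isometric}).
\item To compare parallel flats, they analyze $\CAT(0)$ disk diagrams. We lift a single $8$-cycle to the universal cover of a full subcomplex (Theorem~\ref{thm:parallel}).
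\item To obtain a torus, they realize surface subgroups by combinatorial maps. We map only the $1$-skeleton of the torus, so faces may collapse and surgery is just erasing and drawing edges (Theorem~\ref{thm:periodic}).
\end{enumerate}
Several ideas are taken from \cite{HM} and reproved here: knight moves and the edge flip that excludes them, vertex moves, the hexagon argument and its propagation in Lemma~\ref{lem:twins}, Lemma~\ref{lem:sections}, and the final equivariant choice of vertices. Passing to covers of full subcomplexes is a familiar device in systolic geometry; see \cite{JS,HMP}.

The argument also recovers the second main theorem of \cite{HM}.

\begin{mainthm}[Hoda--Munro]\label{thm:B}
If a group $G$ with a normal $\Z^2$ subgroup acts metrically properly on a quadric complex $X$, then $G$ stabilizes the thickening $\Th(F)$ of some flat $F$.
\end{mainthm}

The \emph{thickening} $\Th(F)$ is the full subcomplex spanned by the flats at finite Hausdorff distance from $F$.

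\subsection{Structure of the paper}

Section~\ref{sec:quadric} states the three basic facts from \cite{Hoda} that we use. Section~\ref{sec:isometric} gives a criterion for a grid to be a flat, and Section~\ref{sec:thick} describes parallel flats. In Section~\ref{sec:torus} we construct a periodic flat and deduce Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Quadric Complexes}\label{sec:quadric}

Groups act by combinatorial automorphisms, and $d$ denotes the graph metric on vertices. Paths are edge paths and may backtrack. A subcomplex is \emph{full} if it contains every cell whose boundary it contains. A \emph{ball} is the full subcomplex spanned by the vertices within a given distance of some vertex.

\begin{defn}[{\cite[Definition~1.1]{Hoda}}]
A square complex is \emph{locally quadric} if
\begin{enumerate}
\item its squares are attached along immersed $4$-cycles,
\item two squares that agree along three sides coincide, and
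\item whenever a disk made of $k\in\{2,3\}$ squares around an interior vertex has immersed boundary of length $2k$, that boundary also bounds a disk made of $k-1$ squares with no interior vertex.
\end{enumerate}
It is \emph{quadric} if it is also simply connected.
\end{defn}

A simply connected square complex has bipartite $1$-skeleton. Beyond this, we use the definition only through the following facts.

\begin{prop}[Hoda \cite{Hoda}]\label{prop:facts}
Let $X$ be a quadric complex.
\begin{enumerate}
\item The graph $X^1$ is simplicial, each of its embedded $4$-cycles bounds a unique square, and each of its isometrically embedded cycles has length $4$.
\item Balls in $X$ are isometrically embedded.
\item The universal cover of a connected full subcomplex of $X$ is quadric.
\end{enumerate}
\end{prop}

Parts (1) and (2) are Proposition~1.19 and Lemma~1.21 of \cite{Hoda}. Part (3) holds because the local conditions pass to full subcomplexes and to covers \cite[Section~1]{Hoda}.

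From now on $X$ is a quadric complex.

\begin{lem}\label{lem:shortcut}
Every closed path of length $2m\ge6$ in $X$ has two antipodal vertices that are joined by a path of length exactly $m-2$. Moreover, a closed path contained in a ball $B$ is nullhomotopic in $B$.
\end{lem}

\begin{proof}
If all antipodal pairs were at distance $m$, the closed path would be an isometrically embedded cycle, contrary to Proposition~\ref{prop:facts}(1). So some antipodal pair is at distance less than $m$. By parity this distance is one of $m-2,m-4,\dots$, and we pad a geodesic with backtracks.

If the closed path lies in $B$, then by Proposition~\ref{prop:facts}(2) the new path can be chosen in $B$. It cuts the closed path into two of length $2m-2$. By induction we reach closed paths of length at most $4$, each of which traverses a tree or bounds a square.
\end{proof}

\section{Isometric Flats}\label{sec:isometric}

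We identify the vertex set of $\E$ with $\Z^2$ and write $|p|$ for the $\ell^1$-norm. By Proposition~\ref{prop:facts}(1), an isometric embedding $\Z^2\to X^0$ extends uniquely over $\E$, and an automorphism preserving the vertex set of a flat preserves the flat. We may therefore treat flats as maps on vertices.

\begin{defn}
A \emph{grid} is a map $F\colon\Z^2\to X^0$ sending adjacent vertices to adjacent vertices. A \emph{knight pair} is a pair in $\Z^2$ with difference $(\pm2,\pm1)$ or $(\pm1,\pm2)$, and a \emph{knight move} of $F$ is an edge joining the images of a knight pair. The grid $F$ is \emph{admissible} if it has no knight moves and preimages of bounded sets are finite.
\end{defn}

Every flat is admissible. We will prove the converse.

\begin{defn}
Let $F$ be a grid. A vertex $w$ of $X$ \emph{sees} $p\in\Z^2$ if $w$ is adjacent to $F(p)$. The \emph{twin class} $T_p=T_p(F)$ is the set of vertices that see all four neighbors of $p$. Replacing the value $F(p)$ by an element of $T_p$ gives another grid, and is called a \emph{vertex move} at $p$.
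\end{defn}

Note that $F(p)\in T_p$ and that $T_p$ has diameter at most $2$. Let $C_p$ be the $8$-cycle of $\E$ surrounding $p$. It alternates between the four neighbors of $p$ and the four \emph{corners} $p+(\pm1,\pm1)$.

\begin{lem}\label{lem:twins}
Let $F$ be an admissible grid and let $p\in\Z^2$.
\begin{enumerate}
\item A vertex that sees two opposite neighbors of $p$ lies in $T_p$.
\item No vertex sees two opposite corners of $C_p$.
\item A vertex move at $p$ yields an admissible grid.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $w$ sees two antipodal vertices of $C_p$. They cut $C_p$ into two halves, and the image of either half forms a closed path of length $6$ with $w$. By Lemma~\ref{lem:shortcut}, some antipodal pair of this closed path is adjacent. Vertices three steps apart along $C_p$ form a knight pair, so the only possibility is that $w$ sees the middle vertex of the half. Thus $w$ sees every second vertex of $C_p$. This proves (1).

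If $w$ sees two opposite corners of $C_p$, then by the above it sees all four. By (1) it lies in $T_{p+(1,0)}$ and in $T_{p+(0,1)}$, so it sees $p+(2,0)$ and $p+(0,2)$. These are opposite corners of $C_{p+(1,1)}$. By induction $w$ sees the corners of $C_{p+(n,n)}$ for every $n\ge0$, although it can see only finitely many points. This proves (2).

For (3), changing one value keeps preimages of bounded sets finite. If replacing $F(p)$ by $w\in T_p$ creates a knight move, then up to symmetry $w$ sees $p+(2,1)$. It also sees $p+(0,-1)$. These are opposite corners of $C_{p+(1,0)}$, contradicting (2).
\end{proof}

\begin{thm}\label{thm:isometric}
Every admissible grid is a flat.
\end{thm}

\begin{proof}
Grids do not increase distances. Suppose that $d(F(o),F(p))<|p-o|$ for some admissible grid $F$ and some $o,p\in\Z^2$. Choose $F$, $o$ and $p$ so that $n=|p-o|$ is least. By parity, $d(F(o),F(p))\le n-2$.

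If $n=2$ then $F(o)=F(p)$. Some neighbor of $p$ forms a knight pair with $o$, so $F$ has a knight move. Hence $n\ge3$, and by symmetry we may assume that $o=0$ and $p=(i,j)$ with $i\ge2$. Let $q=(i-1,j)$ and $r=(i-2,j)$, so that $|q|=n-1$ and $|r|=n-2$.

Both $F(p)$ and $F(r)$ lie in the ball $B$ of radius $n-2$ about $F(0)$, and they are at distance $2$ by minimality of $n$. Since $B$ is isometrically embedded, they have a common neighbor $w\in B$. By Lemma~\ref{lem:twins}(1) and (3), replacing $F(q)$ by $w$ yields an admissible grid $F'$. But
\[
d(F'(0),F'(q))=d(F(0),w)\le n-2<|q|=n-1,
\]
contradicting the minimality of $n$.
\end{proof}

\section{Thick Flats}\label{sec:thick}

\begin{defn}
A \emph{section} of a flat $F$ is a map $F'\colon\Z^2\to X^0$ such that $F'(p)\in T_p(F)$ for all $p$.
\end{defn}

\begin{lem}\label{lem:sections}
Let $F$ be a flat. If $w\in T_p$ and $w'\in T_q$ with $p\ne q$, then $d(w,w')=|p-q|$. Consequently the twin classes are disjoint, and every section $F'$ of $F$ is a flat with $T_p(F')=T_p(F)$ for all $p$.
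\end{lem}

\begin{proof}
Replace $F(p)$ by $w$. The new grid is admissible and agrees with $F$ on some pair of opposite neighbors of $q$. By Lemma~\ref{lem:twins}(1), $w'$ lies in its twin class at $q$. A second vertex move gives an admissible grid sending $p$ to $w$ and $q$ to $w'$, and this grid is a flat by Theorem~\ref{thm:isometric}. This proves the distance formula, so the classes are disjoint and each section $F'$ is a flat.

The formula also gives $T_p(F)\subset T_p(F')$. In particular $F$ is a section of $F'$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{thm}\label{thm:parallel}
Let $F$ and $F'$ be flats such that $F$ lies in a bounded neighborhood of $F'$. Then $F'\circ\phi$ is a section of $F$ for some isometry $\phi$ of $\Z^2$. In particular, $F$ and $F'$ have the same twin classes, up to reindexing.
\end{thm}

\begin{proof}
It suffices to show that $F'$ meets each $T_p=T_p(F)$. Indeed, some section of $F$ then has the form $F'\circ\phi$, and by Lemma~\ref{lem:sections} the map $\phi\colon\Z^2\to\Z^2$ is an isometric embedding. The image of $\phi$ contains all four neighbors of each of its points, so $\phi$ is onto.

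Suppose then that $F'$ misses a twin class, say $T_0$. Let $Y$ be the full subcomplex spanned by $X^0-T_0$. It contains $F'$, and it contains $F(q)$ for every $q\ne0$. Let $\gamma_n$ be the image under $F$ of the boundary of $[-n,n]^2$. All the $\gamma_n$ with $n\ge1$ are homotopic in $Y$.

We claim that they are nullhomotopic in $Y$. Let $F$ lie in the $R$-neighborhood of $F'$, with $R$ an integer, and take $n=2R+2$. Join each vertex of $\gamma_n$ to $F'$ by a path of length at most $R$. Then join consecutive endpoints by geodesics in $F'$, which have length at most $2R+1$. Each edge of $\gamma_n$ now lies on a closed path of length at most $4R+2$, contained in the ball of radius $2R+1$ about a vertex of $\gamma_n$. Such a ball lies in $Y$, because $\gamma_n$ is at distance at least $n$ from $T_0$ by Lemma~\ref{lem:sections}. So by Lemma~\ref{lem:shortcut}, $\gamma_n$ is homotopic in $Y$ to a closed path in the plane $F'$. This proves the claim.

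Hence $\gamma_1=F(C_0)$ lifts to a closed path of length $8$ in the universal cover of its component of $Y$. This cover is quadric by Proposition~\ref{prop:facts}(3), so by Lemma~\ref{lem:shortcut} two antipodal vertices of the lift have a common neighbor. That neighbor projects to a vertex $w\in Y$ which sees two antipodal vertices of $C_0$. Lemma~\ref{lem:twins}(1) and (2) give $w\in T_0$, a contradiction.
\end{proof}

Together, Lemma~\ref{lem:sections} and Theorem~\ref{thm:parallel} show that the vertex set of $\Th(F)$ is the disjoint union of the twin classes of $F$.

\section{The Flat Torus Theorem}\label{sec:torus}

\begin{thm}\label{thm:periodic}
Let $K\cong\Z^2$ act metrically properly on $X$. Then for some $N\ge1$ the subgroup $H=\{k^N:k\in K\}$ stabilizes a flat and has finitely many orbits on its vertices.
\end{thm}

\begin{proof}
Let $K$ act on $\R^2$ as the group of integer translations. For a finite-index subgroup $H\le K$, an \emph{$H$-torus} is a finite polygonal cell structure $S$ on $\R^2/H$ together with an $H$-equivariant graph homomorphism $f\colon\widetilde S^1\to X^1$, where $\widetilde S$ is the lifted cell structure on $\R^2$. Faces need not be embedded, and $f$ is not defined on them. An $H$-torus is \emph{quadrangular} if every face has four sides.

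Each face has an even number $2m$ of sides, since $X^1$ is bipartite. If $m\ge3$, then Lemma~\ref{lem:shortcut} lets us draw an arc of $m-2$ edges across the face and extend $f$ equivariantly over its lifts. This \emph{cuts} the face into two faces with $2m-2$ sides. Cutting a hexagon creates no new vertex.

\smallskip
\emph{Step 1: choosing a torus.} Let $a,b$ be the standard generators of $K$. Choose a vertex $x$ of $X$ and nontrivial paths from $x$ to $ax$ and from $x$ to $bx$. Subdividing the two loops of the standard cell structure on $\R^2/K$ according to these paths gives a $K$-torus with one face. By repeated cutting we make it quadrangular. Let $V\subset X^0$ be the image of the vertices of its universal cover. This is a finite union of $K$-orbits.

Since $K$ is abelian, $d(v,kv)$ depends only on $k$ and the orbit of $v$. By metric properness, only finitely many $k\in K$ move some vertex of $V$ a distance at most $2$. So for a large even $N$, the subgroup $H=\{k^N:k\in K\}$ satisfies
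\begin{equation}\label{eq:far}
d(v,hv)>2\quad\text{for all } v\in V \text{ and } h\in H-\{1\}.
\end{equation}
As $N$ is even, $H$ preserves each part of the bipartition of $X^1$. Every $H$-torus therefore has bipartite $1$-skeleton.

Consider the quadrangular $H$-tori whose map $f$ takes vertices into $V$. A cover of our $K$-torus is one of them. Call such a torus \emph{minimal} if it has the fewest vertices among them.

\smallskip
\emph{Step 2: every vertex of a minimal torus $S$ has degree $4$.} We first observe:
\begin{itemize}
\item[$(*)$] If the same face lies on both sides of an edge, then $S$ has a vertex of degree $1$.
\end{itemize}
Indeed, since $S$ is orientable, the boundary path of that face traverses the edge once in each direction. Since $S^1$ is bipartite, these two traversals occupy positions of different parity among the four sides. They are therefore consecutive, and the vertex between them has degree $1$.

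Let $v$ be a vertex of least degree $\delta$, and suppose that $\delta\le3$. The $\delta$ corners of faces at $v$ belong to distinct faces. This is trivial if $\delta=1$. Otherwise it follows from $(*)$, because any two of these corners are adjacent across an edge. Erasing $v$ and its edges thus merges these faces into a single face with $2\delta$ sides. If $\delta=2$, this face is a quadrilateral. If $\delta=3$, we cut it into two quadrilaterals. If $\delta=1$, it is a bigon, whose sides are distinct edges because $S$ is not a sphere, and we erase one of them. In each case we obtain a quadrangular $H$-torus on the remaining vertices, contradicting minimality.

So all degrees are at least $4$. A quadrangulation has twice as many edges as faces, so $\chi(S)=0$ says that the average degree is $4$. Hence all degrees equal $4$.

\smallskip
\emph{Step 3: a minimal torus $S$ gives a flat.} By Step~2, making each face a Euclidean unit square turns $S$ into a flat torus. So $\widetilde S\cong\E$, and $f$ is an $H$-equivariant grid $F$. The group $H$ has finitely many orbits on the vertices of $\widetilde S$ and acts metrically properly on $X$, so preimages of bounded sets under $F$ are finite.

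Suppose that $F$ has a knight move, say from $F(0,0)$ to $F(2,1)$. The two squares of $[0,2]\times[0,1]$ project to distinct faces of $S$, by $(*)$. In $S$, erase the edge between them, which is the image of the edge from $(1,0)$ to $(1,1)$. Across the resulting hexagon, draw the diagonal from $(0,0)$ to $(2,1)$, and map it to the knight move. The result is a quadrangular $H$-torus with the same vertices, so it is again minimal. The points $(0,0)$ and $(2,1)$ are within distance $2$ of $(1,0)$, so by \eqref{eq:far} neither is in its $H$-orbit. Thus $(1,0)$ has lost an edge and gained none, contradicting Step~2.

Hence $F$ is admissible, and it is a flat by Theorem~\ref{thm:isometric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:periodic} to the normal subgroup $K\cong\Z^2$ to obtain $H$ and an $H$-invariant flat $F$. The subgroup $H$ is characteristic in $K$, hence normal in $G$. So for each $g\in G$ the flat $gF$ is also $H$-invariant. Since $H$ has finitely many orbits on $F$, the flat $F$ lies in a bounded neighborhood of $gF$. By Theorem~\ref{thm:parallel}, the twin classes $gT_p(F)$ of $gF$ are the twin classes of $F$. Thus $G$ permutes the twin classes of $F$, and so stabilizes $\Th(F)$.
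\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose a subgroup $K\cong\Z^2$ of $G$, and let $H$ and $F$ be as in the preceding proof, so that $G$ permutes the twin classes of $F$. Each class is nonempty and bounded, so its stabilizer is finite and therefore trivial. Thus $G$ acts freely on the set of twin classes. Since $H$ has only finitely many orbits on this set, $H$ has finite index in $G$. Hence $G\cong\Z^2$.

Finally, choose one class from each $G$-orbit of classes, and one vertex in each chosen class. By freeness, the $G$-translates of these vertices meet every twin class exactly once. They form a $G$-invariant section of $F$, which is a flat by Lemma~\ref{lem:sections}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bandelt}
H.-J. Bandelt, \emph{Hereditary modular graphs}, Combinatorica \textbf{8} (1988), 149--157.

\bibitem{BH}
M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

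\bibitem{Duda}
K. Duda, \emph{The small cancellation flat torus theorem}, arXiv:2601.11991.

\bibitem{Elsner}
T. Elsner, \emph{Flats and the flat torus theorem in systolic spaces}, Geom. Topol. \textbf{13} (2009), 661--698.

\bibitem{HMP}
R. G. Hanlon and E. Mart\'inez-Pedroza, \emph{Lifting group actions, equivariant towers and subgroups of non-positively curved groups}, Algebr. Geom. Topol. \textbf{14} (2014), 2783--2808.

\bibitem{Hoda}
N. Hoda, \emph{Quadric complexes}, Michigan Math. J. \textbf{69} (2020), 241--271.

\bibitem{HM}
N. Hoda and Z. Munro, \emph{The quadric flat torus theorem}, arXiv:2410.09905.

\bibitem{JS}
T. Januszkiewicz and J. \'Swi\c{a}tkowski, \emph{Filling invariants of systolic complexes and groups}, Geom. Topol. \textbf{11} (2007), 727--758.

\end{thebibliography}

\end{document}
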